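\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.1in}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\half}{\tfrac{1}{2}}

\title{Approximating Agreement Forests: Ratio 2 for Multifurcating Trees\\
and the Optimal Ratio below 2 for Many Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trees inferred from different genes of the same species often disagree, and a maximum
agreement forest measures by how much. For two rooted binary trees it gives the rooted
subtree prune and regraft (rSPR) distance, which can be approximated within ratio~2.
Real data usually consist of many trees that are not binary, and there the best published
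ratios are 3 or worse. We present a deterministic 2-approximation algorithm for trees of
{\em arbitrary degree}. It takes polynomial time for any number of unrooted trees and for any
fixed number of rooted trees. We also show that $t$ rooted or unrooted trees, at least one of
them binary, admit the ratio $2-(2-o(1))\frac{\ln\ln t}{\ln t}$ in expected time polynomial
in $t$ and the number of leaves. Under the Unique Games Conjecture this ratio is optimal,
including the constant in its second term. Both algorithms round a fractional forest whose
inner vertices are medians of three leaves.
\end{abstract}

\section{Introduction}\label{sec:intro}
Hybridization and horizontal transfer let different genes of a set $X$ of species follow
different histories. The trees built from these genes then differ, and one wants to know how
much structure they still share. An {\em agreement forest} is a forest that can be obtained
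from every one of the trees by deleting edges. The problem is to find one with as few deletions
as possible \cite{Hein}. For two rooted binary trees the minimum is the rSPR distance \cite{BS},
and for two unrooted binary trees it is the tree bisection and reconnection (TBR) distance
\cite{AS}. Both are NP-hard to compute.

Most work on approximation concerns two rooted binary trees. The ratio went from 5 \cite{Bonet}
through 3 (see \cite{WZ}) to 2, which was reached by Schalekamp {\em et al.} \cite{SZS} and by
Chen {\em et al.} \cite{CMW}. Olver {\em et al.} \cite{Olver} achieve it in quadratic time.
These 2-approximation algorithms rely on there being two trees and on both being binary.

Neither assumption is typical of applications. A study has many genes, and weakly supported
edges are contracted, which leaves vertices of high degree. For two rooted multifurcating trees,
van Iersel {\em et al.} \cite{IKLS} obtained ratio 4 and Whidden {\em et al.} \cite{WBZ}
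obtained ratio 3. For many binary trees, Chen {\em et al.} \cite{CSW} obtained ratio 3 in the
rooted case and ratio 4 in the unrooted case. Dempsey {\em et al.} \cite{DIJZ} gave a simpler
algorithm of ratio 4 and showed that their linear program cannot do better. To our knowledge,
no better ratios have been published for these problems. Exact fixed-parameter algorithms have
also been studied at length; see \cite{Mestel,SCFW,Shi26} and the references there.

This paper contains two algorithms. The first achieves ratio 2 for trees of arbitrary degree.
In particular, it lowers the ratio for the rSPR distance of two multifurcating trees from 3 to 2.
The second needs one binary tree among the $t$ inputs (for instance, a species tree). It achieves
a ratio strictly below 2 for every $t$, namely $2-(2-o(1))\frac{\ln\ln t}{\ln t}$.
A reduction from vertex cover shows that this is the true order of approximability.

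Both algorithms split a fractional solution into {\em regions} along cheap cuts. The difficulty
for the first algorithm is a large region that has no cheap cut, which can happen around vertices
of high degree. We show that such a region has a cut that overspends by at most one component,
and that the components so lost can later be merged into a single one. The second algorithm
accepts only cheaper cuts. The conflicts that remain inside each region then form a tree, and we
resolve them by semidefinite programming.

Several ingredients come from earlier work. The terms {\em good} and {\em fair} are adapted from
\cite{CMW}, and merging components afterwards is used in \cite{CMW,Olver}. Splitting overlapping
components is a main tool of \cite{Mestel}. We use the ellipsoid method in the ``round or cut''
manner of Carr {\em et al.} \cite{Carr}. The Gaussian threshold rounding is that of Karger
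{\em et al.} \cite{KMS} and Halperin \cite{Hal}, applied here to paths instead of single vertices.

Section~\ref{sec:prob} defines the problem and states the theorems. Section~\ref{sec:def} fixes
notation. Section~\ref{sec:search} solves instances with a small optimum by a search tree.
Section~\ref{sec:region} introduces regions. Sections~\ref{sec:two} and~\ref{sec:below} give the
two algorithms, and Section~\ref{sec:hard} gives the reduction.

\section{The Agreement Forest Problem and the Main Theorems}\label{sec:prob}
A {\em phylogeny} is a tree whose leaves are the elements of a set $X$ of $n$ {\em labels}, and
in which no vertex other than a root has degree 2. The input consists of phylogenies
$T_1,\ldots,T_t$ on $X$, all rooted or all unrooted.

We call each edge of each input tree a {\em wall}. Deleting it partitions $X$ into its two
{\em sides}. In the rooted case, the side away from the root is its {\em cluster}. Let
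$Y\subseteq X$. A wall {\em divides} $Y$ if $Y$ meets both of its sides. Two walls {\em cross}
on $Y$ if $Y$ meets all four intersections of a side of one with a side of the other. Two sets
$C,D$ {\em overlap} on $Y$ if $Y$ meets each of $C\cap D$, $C\setminus D$ and $D\setminus C$.

In the unrooted case, $Y$ is an {\em agreement set} if no two walls cross on it. In the rooted
case, $Y$ is an {\em agreement set} if no two clusters overlap on it; this also excludes crossing.
In both cases the condition says that the restrictions of the input trees to $Y$ have a common
refinement \cite{SS}. An {\em agreement forest of $Y$} is a partition of $Y$ into agreement sets,
called {\em blocks}, such that every wall divides at most one block.

\medskip
{\sf The Maximum Agreement Forest Problem:} Given $T_1,\ldots,T_t$, find an agreement forest $F$
of $X$ that minimizes $|F|-1$.
\medskip

We write $d$ for the minimum. For binary trees this is the usual problem. For multifurcating
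trees it is the {\em soft} version, as in \cite{IKLS,WBZ}, in which a vertex of high degree may be
resolved in any way. For two rooted trees with the customary extra leaf attached above the root,
$d$ is the rSPR distance. A ratio for $|F|-1$ is also a ratio for $|F|$.

\begin{theorem}\label{th:two}
An agreement forest $F$ with $|F|-1\le 2d$ can be computed deterministically, for phylogenies of
arbitrary degree. The time is polynomial in $n$ and $t$ in the unrooted case and is $n^{O(t)}$
in the rooted case.
\end{theorem}

\begin{theorem}\label{th:below}
For every $\varepsilon>0$ there are a number $t_0$ and a randomized algorithm with the following
property. Given $t\ge t_0$ rooted or unrooted phylogenies of which at least one is binary, it
always returns an agreement forest $F$ with
\[ |F|-1\le\Bigl(2-(2-\varepsilon)\frac{\ln\ln t}{\ln t}\Bigr)d, \]
and its expected running time is polynomial in $n$ and $t$.
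\end{theorem}

Repeating an input tree changes nothing, so Theorem~\ref{th:below} gives a ratio below 2 for
$t<t_0$ as well.

\begin{theorem}\label{th:hard}
Assume the Unique Games Conjecture and ${\rm NP}\not\subseteq{\rm BPP}$. For every
$\varepsilon>0$ and every sufficiently large fixed $t$, no randomized polynomial-time algorithm
achieves the ratio $2-(2+\varepsilon)\frac{\ln\ln t}{\ln t}$ for $t$ binary phylogenies, rooted
or unrooted. In particular, no constant ratio below 2 is achievable for all $t$.
\end{theorem}

A proof of the conjecture has recently been announced \cite{UG}. One case is covered by neither
algorithm in polynomial time: an unbounded number of rooted trees none of which is binary.
We leave it open. The polynomials in our running times have large degree, and we have not tried
to reduce it.

\section{Basic Definitions and Notations}\label{sec:def}
For a partition $\cP$ of a set $Y\subseteq X$, let $m(\cP)$ be the smallest size of an agreement
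forest of $Y$ that refines $\cP$. We write $m(Y)$ for $m(\{Y\})$, so $d=m(X)-1$. Deleting labels
from an agreement forest leaves an agreement forest. Hence $m(Y')\le m(Y)$ for $Y'\subseteq Y$.

\begin{lemma}\label{lem:split}
If a wall divides a block of an agreement forest, then replacing the block by its intersections
with the two sides gives an agreement forest.
\end{lemma}
\begin{proof}
Subsets of agreement sets are agreement sets. A second wall dividing both new blocks would cross
the first wall on the old block.
\end{proof}

We use Buneman's splits-equivalence theorem \cite{SS} in the following form. Suppose that some
walls divide $Y$ and no two of them cross on $Y$. Then one can construct in polynomial time a
tree and a placement of the labels of $Y$ on its vertices with two properties. Every vertex
without a label has degree at least 3, and the edges induce exactly the distinct bipartitions of
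$Y$ given by those walls, each once.

\section{Search Trees}\label{sec:search}
\begin{lemma}\label{lem:search}
Given a partition $\cP$ and an integer $\kappa$, we can decide whether $m(\cP)\le|\cP|+\kappa$,
and if so find a smallest agreement forest refining $\cP$. The time is $4^\kappa(nt)^{O(1)}$ if
the trees are unrooted or one of them is binary, and $(2n)^\kappa(nt)^{O(1)}$ otherwise.
\end{lemma}
\begin{proof}
Suppose that $\cP$ is not an agreement forest. We list {\em candidates}, each a nonempty proper
subset of a part, such that some candidate is a union of blocks of some smallest agreement forest
$F$ refining $\cP$. The search tree has one child for each candidate, obtained by splitting it off
its part. It is explored to depth $\kappa$. We use the first case that applies.

\medskip
{\em Case 1:} A wall divides two parts. The candidates are the intersections of these parts with
one side of the wall. In at least one of the two parts, the wall divides no block.

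\medskip
{\em Case 2:} Two walls cross on a part $P$. The candidates are the four sets into which they
partition $P$. If none is a union of blocks, then each meets a block divided by one of the two
walls. A single block cannot meet all four. If two different blocks are divided, then each lies
on one side of the wall that does not divide it, and together they miss one of the four sets.

\medskip
{\em Case 3:} The trees are rooted and two clusters $C,D$ overlap on a part $P$. In this case we
intersect all sides with $P$. Choose $C,D$ so that $I=C\cap D$ is smallest. As no walls cross,
any two overlapping clusters have union $P$. Put $U=P\setminus C$ and $U'=P\setminus D$.

Consider a wall with no side inside $U$ or $U'$. It crosses neither of the walls of $C$ and $D$,
so each of $U,U'$ lies in one of its sides. If these sides were different, its cluster would
overlap $C$ or $D$ in a proper subset of $I$. So it has a side inside $I$. The maximal sides
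inside $I$ are disjoint because no walls cross, and they cover $I$ because of the leaf edges.
We call them and $U,U'$ the {\em branches}. Thus every wall has a side inside a branch. If one
tree is binary there are exactly three branches, since otherwise it would have a wall with two
branches on each side.

The candidates are $U$, $U'$, and the unions of $U$ or $U'$ with one other branch. They give at
most $2n$ different splits of $P$, and only three if there are three branches.

Suppose that no candidate is a union of blocks of $F$. Let $L$ and $L'$ be the blocks divided by
the walls of $C$ and $D$. Each branch is a side, so at most one block meets it without lying in
it. Therefore $L$ and $L'$ each meet at least three branches. They are different, since otherwise
$C$ and $D$ overlap on $L$. Hence they meet disjoint sets of branches.

Choose a branch $W\ne U$ that meets $L$, and move $M=L\cap W$ from $L$ to $L'$. A block meeting
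two branches is divided by a wall exactly when it meets the side of that wall inside a branch.
So every wall still divides at most one block. We check that $L'\cup M$ is an agreement set.
\begin{itemize}
\item A cluster whose complement lies in $W$ contains $M$, since otherwise it overlaps $C$ on
$L$. So it contains $L'\cup M$.
\item A cluster inside $W$ can overlap only a cluster of the previous kind.
\item For any two other clusters, the walls have sides inside at most two branches, both
different from $W$. Some label of $L'$ lies outside these branches, and neither wall separates it
from $M$. An overlap on $L'\cup M$ would thus be an overlap on $L'$.
\end{itemize}
We repeat the move until $L$ meets only two branches. Their union is then a union of blocks, and
the size of $F$ has not changed.
\end{proof}

\section{Regions and Lower Bounds}\label{sec:region}
A {\em point} is a label or a set of three labels, and $V$ is the set of all points. We extend the
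sides of each wall to a partition of $V$ by putting a triple on the side that holds at least two
of its labels. A pair of points {\em crosses} a wall if the two lie on different sides.

An agreement forest $F$ of $X$ gives a forest $G_F$ on a subset of $V$. For each block, take an
unrooted binary tree on it whose edges induce all bipartitions of the block given by walls.
Name each inner vertex by a triple whose median it is. Let $G_F$ be the union of these trees.
The median of a triple lies on the majority side of every edge. Hence a wall is crossed by one
edge of $G_F$ if it divides a block, and by none otherwise.

\begin{lemma}\label{lem:sub}
For every subgraph of $G_F$, the nonempty label sets of its components form an agreement forest.
\end{lemma}
\begin{proof}
Each of the sets lies in a block. A wall that divides one of them is crossed by an edge of its
component, and $G_F$ has at most one such edge.
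\end{proof}

Let $y$ be a vector indexed by points and $x$ a vector indexed by pairs of points. For
$R\subseteq V$ and a wall $e$, put
\[ f(R)=\sum_{p\in R}y_p-\sum_{\{p,q\}\subseteq R}x_{pq},\qquad
   w_R(e)=\sum_{\{p,q\}\subseteq R\text{ crossing }e}x_{pq}. \]
We call $w_R(e)$ the {\em weight} of $e$ in $R$. If $(y,x)$ is the incidence vector of the
vertices and edges of $G_F$, then $f(R)$ is the number of components of the induced forest $G_F[R]$.

A {\em region} is a set $R\subseteq V$ whose label set $X_R=R\cap X$ is nonempty. A wall
{\em divides} $R$ if it divides $X_R$, and $m(R)$ means $m(X_R)$. A {\em cut} of $R$ is a
partition of $R$ into two or more regions. Its {\em loss} is the sum of $x_{pq}$ over the pairs
that it separates. The $f$-values of the parts add up to $f(R)$ plus the loss. Cutting $R$
{\em along} a wall $e$ that divides it has loss $w_R(e)$.

For an integer $k\ge1$, let $Q_k$ be the convex hull of the incidence vectors of all forests $G_F$
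with $|F|\le k+1$. A linear inequality in $(y,x)$ is {\em valid} if it holds on $Q_k$.

\begin{lemma}\label{lem:valid}
The following inequalities are valid.
\begin{enumerate}
\item $x\ge0$, $f(V)\le k+1$, and $w_V(e)\le1$ for every wall $e$.
\item $\sum_j f(R_j)\ge m(\{X_{R_1},\ldots,X_{R_r}\})$ for disjoint regions $R_1,\ldots,R_r$.
In particular, $f(R)\ge1$ for every region $R$.
\item $f(R\cap H)\le f(R)$ whenever $H$ is an intersection of sides.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1 is clear, and Statement 2 follows from Lemma~\ref{lem:sub}. A component of $G_F[R]$
is a tree that crosses each wall at most once. Its intersection with $H$ is therefore empty or
connected, which gives Statement 3.
\end{proof}

Applying Statement 2 to each half of a region $R$, we obtain
\begin{equation}\label{eq:w}
w_R(e)\ge 2-f(R)\quad\text{for every wall $e$ that divides $R$.}
\end{equation}

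\begin{lemma}\label{lem:ellipsoid}
Suppose that a procedure, given $k\ge1$ and a rational vector $(y,x)$, returns either an agreement
forest with at most $\rho k+1$ blocks or a violated valid inequality of encoding length
$(nt)^{O(1)}$. Then polynomially many calls of it give an agreement forest with at most
$\rho d+1$ blocks.
\end{lemma}
\begin{proof}
We test directly whether $d=0$. Otherwise we try $k=1,2,\ldots$ in turn. The ellipsoid method
decides with polynomially many calls to a separation oracle whether a 0/1-polytope is empty, and
finds a point of it if not \cite[Theorem 6.4.1]{GLS}. We run it on $Q_k$ with the procedure as
the oracle, and stop as soon as a forest is returned. If a point of $Q_k$ is found, we call the
procedure on it, and it must return a forest. Since $Q_d\ne\emptyset$, we stop at some $k\le d$.
\end{proof}

In the next two sections we fix $k$ and $(y,x)$ and describe such procedures. Whenever a valid
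inequality is used, either by the procedure or in its analysis, it concerns sets that the
procedure can construct. The procedure checks it and returns it if it is violated. We may
therefore argue as if all these inequalities held. To check Statement 2 of Lemma~\ref{lem:valid},
it suffices either to compute its right side or to verify by Lemma~\ref{lem:search} that the right
side is at least $\lfloor\sum_jf(R_j)\rfloor+1$.

\section{Achieving Ratio 2}\label{sec:two}
This section proves Theorem~\ref{th:two}. Let $c=3$ in the unrooted case and $c=t+3$ in the rooted
case. A set of labels or a region is {\em small} if its $m$-value is at most $75c$, and
{\em large} otherwise. By Lemma~\ref{lem:search}, small regions can be recognized and solved exactly.

The {\em value} of a region is $v(R)=2f(R)-1$; it is the number of blocks that we may spend on
$R$. When $R$ is replaced by disjoint subregions that contain all its labels, the {\em excess} is
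their total value minus $v(R)$. A cut into $N$ parts with loss $\ell$ has excess $2\ell-(N-1)$.
It is {\em good} if its excess is at most 0, and {\em fair} if its excess is at most 1. Every cut
along a wall is fair.

For $Y\subseteq X$, let $[Y]\subseteq V$ be the intersection of all sides that contain $Y$ (it is
$V$ if there is none). A nonempty set $Y\subseteq X_R$ is {\em tied in $R$} if every wall dividing
$Y$ has weight greater than $\half$ in $R\cap[Y]$. It is then tied in every superset of $R$.
A region $R$ is {\em tied} if $X_R$ is tied in $R$.

\begin{lemma}\label{lem:clean}
Any region $R$ can be replaced by tied subregions with excess at most 0, in such a way that every
set tied in $R$ lies in one of them.
\end{lemma}
\begin{proof}
Replace $R$ by $R\cap[X_R]$, which does not increase $f$. If some dividing wall now has weight at
most $\half$, cut along it and treat both parts in the same way. These cuts are good, and the
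final regions are tied. If $Y$ is tied in $R$, then $R\cap[Y]$ stays inside one region throughout.
Indeed, a wall along which we cut that region cannot divide $Y$, and so $[Y]$ lies on one of its sides.
\end{proof}

We call this operation {\em cleaning} $R$.

\begin{lemma}\label{lem:tied}
\begin{enumerate}
\item No wall divides two disjoint tied regions. Hence the union of agreement forests of disjoint
tied regions is an agreement forest.
\item A small region $B$ satisfies $v(B)-m(B)\ge\min\{1,2f(B)-2\}\ge0$.
\item If $B$ is small and $v(B)-m(B)<1$, then $X_B$ is an agreement set and every pair of its
labels is tied in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1 follows from $w_V(e)\le1$. If $m(B)\ge2$, then $f(B)\ge m(B)$ gives $v(B)-m(B)\ge1$.
If $m(B)=1$, then $v(B)-m(B)=2f(B)-2$. This proves Statement 2, and shows that $m(B)=1$ and
$f(B)<\frac32$ in Statement 3. For $a,b\in X_B$ we then have $f(B\cap[\{a,b\}])<\frac32$, and
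(\ref{eq:w}) shows that $\{a,b\}$ is tied.
\end{proof}

\begin{theorem}\label{th:large}
Given a large tied region $A_0$, we can find an agreement forest of $X_{A_0}$ with at most
$v(A_0)-c$ blocks.
\end{theorem}

Theorem~\ref{th:two} follows. We clean $V$, solve the small regions exactly, and apply
Theorem~\ref{th:large} to the large ones. The result has at most $v(V)\le2k+1$ blocks, so
Lemma~\ref{lem:ellipsoid} applies with $\rho=2$.

We prove Theorem~\ref{th:large} by induction on the number of labels. A {\em step} on a large tied
region $A\subseteq A_0$ consists of cutting $A$ and cleaning all parts. Its excess is at most that
of the cut. Its {\em net excess} is its excess minus the sum of $v(B)-m(B)$ over the small regions
$B$ that it produces. A step is {\em final} if the number of large regions that it produces is not one.

\subsection{The Easy Cases}
\begin{lemma}\label{lem:final}
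Suppose that a final step on $A$ has excess at most $h$, where $0\le h\le c$. Then we can find an
agreement forest of $X_A$ with at most $v(A)+h-2c$ blocks.
\end{lemma}
\begin{proof}
If the step produces two or more large regions, we use induction on them and solve the small
regions exactly. So suppose that it produces only small regions $B_1,\ldots,B_N$. Put
$s=\sum_j(f(B_j)-1)$. Then $v(A)\ge N+2s-c$. Solving every $B_j$ exactly gives a forest $F_0$ with
$|F_0|\le N+s$. If $s\ge3c$, then $|F_0|\le v(A)-2c$. We may thus assume $s<3c$. As $A$ is large,
this gives $N>72c$.

Consider all partitions of $X_A$ obtained from $\{X_{B_1},\ldots,X_{B_N}\}$ by uniting at most
$30c$ parts into one. For each, we use Lemma~\ref{lem:search} with $\kappa\le27c$ to look for a
refining agreement forest with at most $N-3c$ blocks. If we find one we are done, because
$N-3c\le v(A)-2c$. Otherwise we claim that
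\begin{equation}\label{eq:local}
f(A)\ge N-15c-\frac{N}{12c}\sum_j\bigl(f(B_j)-1\bigr)
\end{equation}
is valid.

Suppose that some $G_F$ violates (\ref{eq:local}). Then $G_F[A]$ has fewer than $N-15c$
components, while the forests $G_F[B_j]$ have between $N$ and $N+12c$ components in total. Start
with the union of the $G_F[B_j]$. Repeat the following $15c$ times: add a path of $G_F[A]$ that
joins two current components and is otherwise disjoint from the current subgraph. Such a path
exists because the current subgraph has more components than $G_F[A]$. In the end there are at
most $N-3c$ components, and at most $30c$ of the original components have been joined to others.
By Lemma~\ref{lem:sub}, the search would have succeeded. This proves the claim.

By (\ref{eq:local}), $f(A)\ge\frac34N-15c$. Hence $v(A)-2c\ge\frac32N-33c\ge N+3c\ge|F_0|$.
\end{proof}

Call a side {\em heavy} if it contains a large set that is tied in $A_0$. This can be tested by
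cleaning its intersection with $A_0$. If a wall has two heavy sides, cutting along it is a final
step of excess at most 1, and Lemma~\ref{lem:final} completes the proof. So assume that every wall
has a side that is not heavy.

In the unrooted case, let $A_1=A_0$. For each wall dividing $A_1$, choose a side that is not heavy
and call it {\em light}.

In the rooted case, the heavy clusters of one input tree are nested, since two disjoint ones would
give a wall with two heavy sides. Go through the trees in turn, starting with the region $A_0$.
If the wall of the smallest heavy cluster of the tree divides the current region, cut along it and
continue with the part inside the cluster. Then clean all parts. The excess is at most $t=c-3$.
If this is a final step, we are done by Lemma~\ref{lem:final}. Otherwise, let $A_1$ be the only
large region. The complement of a heavy cluster is not heavy, so $X_{A_1}$ lies in all heavy
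clusters. Thus the cluster of each wall dividing $A_1$ is not heavy, and we call it the
{\em light} side of that wall.

In both cases the light sides are now fixed, and they have the following property.
\begin{equation}\label{eq:light}
\text{No light side contains all labels of a large tied region inside $A_1$.}
\end{equation}
From now on, $A\subseteq A_1$ is a large tied region. If $A$ has a cut into two parts with loss at
most $\half$, this good cut can be found by minimum cut computations between pairs of labels.
The next lemma handles another easy case. An {\em escape} in $A$ consists of two labels $a,b$ with
$\{a,b\}$ tied in $A$, a light side $C$ containing both, and a light side $D$ that contains $a$,
does not contain $b$, and contains a label of $A$ outside $C$.

\begin{lemma}\label{lem:escape}
If $A$ has an escape, then it has a step of excess at most 1 that is final or has net excess at most 0.
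\end{lemma}
\begin{proof}
Cut $A$ along the wall of $C$, which divides $A$ by (\ref{eq:light}). If $X_A\subseteq C\cup D$,
then cleaning produces no large region and the step is final. Otherwise the wall $e$ of $D$
divides $A\setminus C$, and we also cut $A\setminus C$ along $e$. Let $w=w_{A\cap C}(e)$. The total
loss is at most $1+(1-w)$, so the excess is at most $2-2w$.

The pair $\{a,b\}$ is tied in $A\cap C$, since $[\{a,b\}]\subseteq C$. So $w>\half$, and after
cleaning $a$ and $b$ lie in one region $B\subseteq C$. This region is small by (\ref{eq:light}).
By (\ref{eq:w}), $w\ge w_B(e)\ge2-f(B)$. Therefore
$2-2w\le\min\{1,2f(B)-2\}\le v(B)-m(B)$.
\end{proof}

\subsection{The Hard Case}
In this subsection, $A$ has no escape and every cut of $A$ into two parts has loss greater than
$\half$. We first show that a fair cut can follow arbitrarily many walls at once, provided that
suitable sides share a label.

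\begin{lemma}\label{lem:flower}
Let $E_1,\ldots,E_r$ be light sides that contain a common label $a$ of $A$. Suppose that each
contains a label of $A$ that lies in no other. Call $\{i: p\in E_i\}$ the {\em pattern} of a point
$p$. Then $A$ has a cut with one part for each pattern of a label of $A$, where that part contains
all points of $A$ with that pattern. The cut is fair if some label of $A$ has the empty pattern,
and has excess at most 2 otherwise.
\end{lemma}
\begin{proof}
If $r=1$, cut along the wall of $E_1$. Let $r\ge2$, and let $\nu\ge1$ be the number of patterns of
size at least 2 among the labels of $A$. Choose greedily a set $G$ of at most $\nu-1$ indices such
that these $\nu$ patterns have different intersections with $G$.

Points whose pattern has size at most 1 are grouped by their patterns. The other points are
grouped by the intersections of their patterns with $G$. Every group without a label is added to
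the group of $a$. This gives $r+\nu$ parts, and one more if a label has the empty pattern.

Let $\phi(p)$ be the number of indices outside $G$ in the pattern of $p$. For $3\le j\le r-|G|$,
let $Z_j=\{p\in A:\phi(p)\ge j\}$. The set $Z_j$ contains $a$ and misses the labels whose pattern
has size 1. So separating it from the rest of $A$ has loss greater than $\half$.

Consider two points $p,q\in A$ that are separated by exactly $z$ of the sets $Z_j$. Their patterns
differ in at least $z$ indices outside $G$. We claim that they differ in at least $z+1$ indices if
$p$ and $q$ lie in different parts. This is clear if they differ in an index of $G$, or if $z=0$.
Otherwise one of them, say $p$, has a pattern of size at most 1. Then $\phi(p)\le1$ and
$\phi(q)=z+2$, which proves the claim.

Multiply by $x_{pq}$ and sum over all pairs. Since each of the $r$ walls has weight at most 1, the
loss $\ell$ satisfies $\ell+\half(r-|G|-2)\le r$. Hence $2\ell\le r+|G|+2\le r+\nu+1$, and both
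bounds on the excess follow.
\end{proof}

Suppose that a step on $A$ produces exactly one large region $A'$. A small region $B$ produced by
the step is a {\em center} if it satisfies the following conditions.
\begin{itemize}
\item[C1.] $X_B$ is an agreement set, and no two light sides overlap on it.
\item[C2.] If a light side meets $X_B$, then it misses $X_{A'}$, and its wall divides no region
produced by the step other than $B$.
\end{itemize}

\begin{lemma}\label{lem:center}
We can find a step on $A$ of excess at most 2 that is final, or has net excess at most 0, or has
net excess at most 1 and produces a center.
\end{lemma}
\begin{proof}
For labels $a,b$, let $\cS(a,b)$ be the set of light sides that contain both. Among the sets
$\{a,b\}$ that are tied in $A$ and have $\cS(a,b)\ne\emptyset$, choose one with $|\cS(a,b)|$
smallest. We allow $a=b$, so such a set exists. Let $E_1,\ldots,E_r$ be a minimal subfamily of
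$\cS(a,b)$ that covers the same labels of $A$ as $\cS(a,b)$ does. Apply the cut of
Lemma~\ref{lem:flower} and clean the parts.

Suppose that the step is not final, and let $A'$ be its large region. By (\ref{eq:light}), the
labels of $A'$ have the empty pattern. So the cut is fair, and every side in $\cS(a,b)$ misses
$X_{A'}$. If some small region $B$ of the step has $v(B)-m(B)\ge1$, the net excess is at most 0.
Otherwise, by Lemma~\ref{lem:tied}, the label set of every small region of the step is an agreement
set, and all its pairs are tied in $A$. All points of $A\cap[\{a,b\}]$ have the same pattern, so
$a$ and $b$ end up in one small region $B$. We show that $B$ is a center.

Suppose that light sides $C,D$ overlap on $X_B$. A label of $B$ in $C\cap D$ and a label of $B$ in
$C\setminus D$ then form an escape together with $C$ and $D$. This proves C1.

For C2, let $D$ be a light side that meets $X_B$. If its wall divides $B$, then it divides no other
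region of the step by Lemma~\ref{lem:tied}, and $D$ misses $X_{A'}$ by (\ref{eq:light}). Otherwise
$D\in\cS(a,b)$, so again $D$ misses $X_{A'}$. Suppose that in this case some small region of the
step has labels $a'\in D$ and $b'\notin D$. These two labels have the same pattern, which is
nonempty because $a'\in D$. Hence $\cS(a',b')\ne\emptyset$. As there is no escape, every
$C\in\cS(a',b')$ contains $D\cap X_A$, and in particular contains $a$ and $b$. Thus
$\cS(a',b')\subseteq\cS(a,b)\setminus\{D\}$, contrary to the choice of $\{a,b\}$.
\end{proof}

\subsection{Summarizing the Algorithm}
Once $A_1$ and the light sides have been determined, we put aside the small regions produced so far
and proceed as follows, starting with $A=A_1$.
\begin{enumerate}
\item If $A$ has a good cut into two parts, perform the corresponding step. Otherwise perform the
step of Lemma~\ref{lem:escape} if $A$ has an escape, and that of Lemma~\ref{lem:center} if not.
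\item If the step is not final, put its small regions aside, and mark the center if
Lemma~\ref{lem:center} gave one. Let $A$ be its large region and return to 1.
\item If the step is final, solve $A$ by Lemma~\ref{lem:final} with $h=2$. Solve exactly all regions
that were put aside.
\item Unite the blocks of all marked centers into one block $H$.
\end{enumerate}

Before the last operation we have an agreement forest, by Lemma~\ref{lem:tied}. Consider a wall that
divides $H$. It divides $A_1$, so it has a light side $D$. Let $B$ be the first marked center whose
labels meet $D$, and let $A$ be the region on which the step producing $B$ was performed.
By (\ref{eq:light}) the wall divides $A$, so it divides no region put aside earlier. By C2 it
divides no other region of that step, and $D$ misses all labels treated later. Hence the wall
divides no block other than $H$, and $D$ meets only one marked center. Together with C1, this shows
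that no two light sides overlap on $H$. Therefore no two walls cross on $H$, and in the rooted case
no two clusters overlap on $H$. The output is an agreement forest.

Let $\mu$ be the number of marked centers. Passing from $A_0$ to $A_1$ has excess at most $c-3$, and
the steps that are not final have total net excess at most $\mu$. The last operation saves at least
$\mu-1$ blocks. The number of blocks is thus at most
\[ v(A_0)+(c-3)+\mu+(2-2c)-(\mu-1)=v(A_0)-c. \]
Each step performed splits a label set, so there are fewer than $n$ steps over all recursive calls.
Each takes time $n^{O(c)}t^{O(1)}$. This proves Theorems~\ref{th:large} and~\ref{th:two}.

\section{Going below Ratio 2}\label{sec:below}
This section proves Theorem~\ref{th:below}; it does not use Section~\ref{sec:two}. Let $T_1$ be
binary. We assume that $\varepsilon\le1$ and that $t$ is large in terms of $\varepsilon$. Put
$\xi=\varepsilon/11$, $\Lambda=\ln t$ and $K=\lceil\Lambda\rceil$. Choose a rational $\eta$ with
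\[ (1-5\xi)\frac{\ln\Lambda}{2\Lambda}\le\eta\le(1-4\xi)\frac{\ln\Lambda}{2\Lambda}, \]
and put $\alpha=1/(\half+\eta)$. For large $t$ we have $\eta\le\frac1{10}$ and
\[ \alpha+\frac1K\le2-4\eta+8\eta^2+\frac1\Lambda\le2-(2-\varepsilon)\frac{\ln\Lambda}{\Lambda}. \]
By Lemma~\ref{lem:ellipsoid}, it suffices to find a forest with at most $1+(\alpha+1/K)k$ blocks.

\subsection{Contested Walls}
For a family $\cA$ of disjoint regions, put $\varphi=\sum_{A\in\cA}(f(A)-1)$. A wall is
{\em contested} if it divides at least two regions of $\cA$.

\begin{lemma}\label{lem:pieces}
We can find a family $\cA$ of disjoint regions that contain all labels and satisfy the following.
\begin{enumerate}
\item $|\cA|+\alpha\varphi\le1+(\alpha+1/K)k$, and $f(A)\le2K+3$ for all $A\in\cA$.
\item A contested wall divides exactly two regions and has weight less than $\half+\eta$ in each.
\item No two contested walls cross on the label set of a region.
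\end{enumerate}
\end{lemma}
\begin{proof}
For a vertex $u$ of $T_1$, let $V_u$ be the set of points whose median in $T_1$ is $u$, where a
label is its own median. The walls of $T_1$ separate points according to their medians. Since $T_1$
is binary, different blocks span disjoint subtrees of it, and different vertices of $G_F$ have
different medians. So $f(V_u)\le1$ is valid.

Regard $T_1$ as an undirected tree, hang it from a leaf, and process it bottom-up. At a vertex $u$,
unite $V_u$ with the sets passed up by the at most two children of $u$. If $u$ is not the top leaf
and the union has $f$-value at least $K+1$, detach it; otherwise pass it up. Every set formed has
$f$-value at most $2K+3$.

Suppose that $q$ sets are detached. Each detachment loses at most 1, so the $q+1$ resulting sets have
total $f$-value at most $k+1+q$. The top set contains a label, so this total is at least $q(K+1)+1$.
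Hence $q\le k/K$. Discard the detached sets that have no label, and let $\cA$ consist of the other
sets. Then $|\cA|\le1+k/K$ and $\varphi\le k$, which gives Statement 1.

Now repeat the following while possible. Cut a region into two parts along one wall, or into four
parts along two walls that cross on its labels, provided that the loss is at most $j(\half-\eta)$,
where $j+1$ is the number of parts. This adds $j$ to $|\cA|$ and lowers $\varphi$ by at least
$j/\alpha$. Since all parts have $f\ge1$, none has a larger $f$-value than the region that was cut.
So Statement 1 is preserved.

In the end, every wall has weight greater than $\half-\eta>\frac13$ in each region that it divides.
This gives Statement 2. Cutting along two crossing contested walls would lose less than
$1+2\eta\le3(\half-\eta)$, which gives Statement 3.
\end{proof}

For each $A\in\cA$, apply the splits-equivalence theorem to the contested walls that divide $A$, and
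let $S_A$ be the resulting tree. Its vertices that carry labels are {\em terminals}, and the other
vertices are {\em junctions}. Let $N_A$ be its number of terminals, and put $M=\sum_A(N_A-1)$. Let $E$
be the set of edges of all the trees $S_A$. Junctions have degree at least 3, so $|E|\le2M$. For each
edge $s$ of $S_A$, fix a contested wall $e_s$ that induces it, and put $w_s=w_A(e_s)<\half+\eta$.

Two edges of different trees {\em conflict} if one wall induces both. A set $J\subseteq E$ is
{\em independent} if it contains no conflicting pair.

\begin{lemma}\label{lem:sparse}
There are at most $4tM$ conflicting pairs.
\end{lemma}
\begin{proof}
Fix an input tree and root it. Its walls that induce a given $s\in E$ form a path, which consists of
at most two downward paths. If two downward paths share an edge, then they share the top edge of one
of them. Each wall induces at most two members of $E$. So each input tree causes at most $2|E|$ conflicts.
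\end{proof}

For $J\subseteq E$, let $\cP_A(J)$ be the partition of $X_A$ given by the components of $S_A$ when only
the edges of $J$ are kept. The {\em gain} of $J$ is $g(J)=\sum_A(N_A-|\cP_A(J)|)$. It is monotone in $J$
and lies between 0 and $M$.

\begin{lemma}\label{lem:upper}
We have $(\half-\eta)M\le\varphi$. Moreover, for any independent $J$ we can find in polynomial time an
agreement forest $F_J$ with
\[ |F_J|=\sum_A m(\cP_A(J))\le|\cA|+\varphi+(\half+\eta)(M-g(J)). \]
\end{lemma}
\begin{proof}
Start with $A$. As long as a region has labels in different parts of $\cP_A(J)$, cut it along a wall $e_s$
that divides it, where $s$ is an edge of $S_A$ outside $J$. This gives one region for each part, with total
$f$-value at most
\begin{equation}\label{eq:budget}
f(A)+(\half+\eta)(|\cP_A(J)|-1).
\end{equation}
For $J=\emptyset$ the total is at least $N_A$. So $(\half-\eta)(N_A-1)\le f(A)-1$, which proves the first
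assertion. It also shows that (\ref{eq:budget}) is at most $5K+6$.

By Lemma~\ref{lem:valid}, (\ref{eq:budget}) is an upper bound on $m(\cP_A(J))$. Lemma~\ref{lem:search}
finds an optimal forest, or a violated inequality, in time $4^{5K+6}(nt)^{O(1)}=(nt)^{O(1)}$. Let $F_J$ be
the union of these forests. A wall that divided blocks in two different regions would induce two
conflicting edges of $J$. Hence $F_J$ is an agreement forest.
\end{proof}

A {\em certificate} is a vector $\lambda\ge0$ indexed by $E$ such that every independent set $I$, with
incidence vector $\chi^I$, satisfies
\[ g(I)\le(\half-\eta)M+\sum_{s\in E}\lambda_s(\chi^I_s-\half-\eta). \]

\begin{lemma}\label{lem:cert}
If we have a certificate, then $|F_\emptyset|\le|\cA|+\alpha\varphi$.
\end{lemma}
\begin{proof}
Treating $|F_\emptyset|$ as a constant and each $w_s$ as a linear function of $x$, we claim that
\begin{equation}\label{eq:cert}
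\sum_Af(A)\ge|F_\emptyset|-(\half-\eta)M-\sum_s\lambda_s(w_s-\half-\eta)
\end{equation}
is valid. Consider a forest $G_F$. Let $I$ contain an edge $s$ of $S_A$ if some component of $G_F[A]$ has
labels on both sides of $s$. Every wall inducing such an $s$ is crossed by an edge of $G_F[A]$. Hence $I$ is
independent, and $\chi^I_s\le w_s$ at the incidence vector of $G_F$.

By Lemma~\ref{lem:sub}, $G_F[A]$ gives an agreement forest with at most $f(A)$ blocks that refines
$\cP_A(I)$. We can pass from $\cP_A(I)$ to $\cP_A(\emptyset)$ by splitting one part along a wall,
$N_A-|\cP_A(I)|$ times. By Lemma~\ref{lem:split}, each such split costs at most one additional block. So
$|F_\emptyset|\le\sum_Af(A)+g(I)$, and the claim follows.

At the given vector we have $w_s<\half+\eta$. So (\ref{eq:cert}) yields
$\varphi\ge|F_\emptyset|-|\cA|-(\half-\eta)M$. Since $M\le|F_\emptyset|-|\cA|$, the lemma follows.
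\end{proof}

\subsection{Finding an Independent Set}
\begin{lemma}\label{lem:sdp}
If $M\ge1$, we can find in expected polynomial time either a certificate of polynomial encoding length or
an independent set $J$ with $g(J)\ge8\eta M$.
\end{lemma}
\begin{proof}
Let $\sigma(J)$ be the number of junctions incident to $J$. Counting edges in each component shows that
$|J|-\sigma(J)\le g(J)$, with equality if every component formed by the edges of $J$ contains a terminal.

\medskip
{\em The program.} Take a unit vector $u_0$, a vector $u_s$ for each $s\in E$, and a number $z_o\in[0,1]$ for
each junction $o$. Write $p_s=\|u_s\|^2$. We maximize $\Theta=\sum_sp_s-\sum_oz_o$ subject to
\begin{align}
&u_0\cdot u_s=p_s,\qquad u_s\cdot u_{s'}=0\ \text{ for conflicting }s,s',\label{eq:s1}\\
&z_o\ge p_s+p_{s'}-u_s\cdot u_{s'}\ \text{ for all $s,s'$ incident to $o$, including $s=s'$,}\label{eq:s2}\\
&p_s\le\half+\eta.\label{eq:s3}
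\end{align}
This semidefinite program is bounded and is strictly feasible within its linear equations. We compute a
feasible solution whose value $\Theta$ is within $\xi\eta M/2$ of the optimum \cite{GLS}.

Suppose first that $\Theta<(\half-(1+\xi)\eta)M$. Let $h(\lambda)$ be the maximum of
$\Theta-\sum_s\lambda_s(p_s-\half-\eta)$ subject to (\ref{eq:s1}) and (\ref{eq:s2}) only. The zero solution
satisfies (\ref{eq:s3}) strictly. By Lagrangian duality, $\min_{\lambda\ge0}h(\lambda)$ equals the optimum,
which is less than $(\half-\eta)M-\xi\eta M/2$. The minimum is attained with $\sum_s\lambda_s\le2|E|$, because
$h(\lambda)\ge\half\sum_s\lambda_s$ and $h(0)\le|E|$. Approximate convex minimization \cite{GLS} therefore
finds a rational $\lambda\ge0$ with $h(\lambda)\le(\half-\eta)M$.

This $\lambda$ is a certificate. Given an independent $I$, delete its components without terminals; this keeps
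$g(I)$ and can only lower $\chi^I$. Then put $u_s=\chi^I_su_0$, and let $z_o$ indicate whether $o$ is incident
to $I$. This satisfies (\ref{eq:s1}) and (\ref{eq:s2}) with $\Theta=g(I)$.

\medskip
{\em Short paths.} Now suppose that $\Theta\ge(\half-(1+\xi)\eta)M$. Let $\eta'=(1+2\xi)\eta$,
$E_r=\{s:p_s\ge r\}$ and $E'=E_{1/2-\eta'}$. Let $\bar p_o$ be the largest $p_s$ at the junction $o$, so that
$z_o\ge\bar p_o$. Then
\[ \Theta+\sum_o(z_o-\bar p_o)=\int_0^{1/2+\eta}\bigl(|E_r|-\sigma(E_r)\bigr)\,dr
   \le(\half-\eta')M+3\eta\,g(E'). \]
It follows that $g(E')\ge\xi M/3$ and that $\sum_o(z_o-\bar p_o)\le3\eta M$.

Put $\delta=\Lambda^{-\xi/2}$, which exceeds $\eta$ for large $t$. A junction is {\em loose} if
$z_o-\bar p_o>\delta$. There are at most $3\eta M/\delta$ loose junctions. An {\em anchor} is a terminal or a
loose junction.

A tree with $q$ terminals has $\lfloor q/2\rfloor$ edge-disjoint paths between terminals, obtained by pairing
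terminals with the least total length. So $E'$ contains at least $g(E')/2\ge\xi M/6$ such paths. Walk along each
from one end, and truncate it at the next anchor. Since $|E|\le2M$, at least $\xi M/12$ of the truncated paths have
at most $\ell=24/\xi$ edges. Let $\Pi$ be the set of these short paths.

View the paths of $\Pi$ as edges between anchors. They form a forest, because they are edge-disjoint paths of a
forest. Hence the union $J$ of any $j$ of them satisfies
\begin{equation}\label{eq:paths}
g(J)\ge j-3\eta M/\delta.
\end{equation}

\medskip
{\em Rounding.} The vectors $\hat u_s=2u_s-u_0$ have length 1. If $s,s'\in E'$ conflict, then
\[ \|\hat u_s+\hat u_{s'}\|^2=4(1-p_s-p_{s'})\le8\eta'. \]
If $s,s'\in E'$ meet at a junction $o$ that is not loose, then by (\ref{eq:s2}) and (\ref{eq:s3}),
\[ \|\hat u_s-\hat u_{s'}\|^2\le4(2z_o-p_s-p_{s'})\le8(\eta+\eta'+\delta)\le32\delta. \]

Draw a standard Gaussian vector $\gamma$ and put $\tau=\sqrt{2(1-\xi)\ln\Lambda}$. {\em Select} an edge $s\in E'$ if
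$\gamma\cdot\hat u_s\ge\tau$. All edges of a path in $\Pi$ are selected if the inner product of its first edge is at
least $\tau+1$ and none of the other inner products is smaller by more than 1. This has probability at least
\[ \frac{e^{-(\tau+2)^2/2}}{\sqrt{2\pi}}-\ell\exp\Bigl(-\frac{1}{64\ell^2\delta}\Bigr)=\Lambda^{-1+\xi-o(1)}. \]
Two conflicting edges are both selected only if $\gamma\cdot(\hat u_s+\hat u_{s'})\ge2\tau$. Since
$\eta'\le(1-2\xi)\frac{\ln\Lambda}{2\Lambda}$, this has probability at most $\exp(-\tau^2/(4\eta'))\le t^{-1-\xi}$.

Take the paths of $\Pi$ all of whose edges are selected. For each conflicting pair of selected edges, choose one of the
two and discard the path through it, if there is one. The union $J$ of the remaining paths is independent. By
Lemma~\ref{lem:sparse} and (\ref{eq:paths}),
\[ \frac{{\bf E}[g(J)]}{M}\ge\frac{\xi}{12}\Lambda^{-1+\xi-o(1)}-4t^{-\xi}-3\eta\Lambda^{\xi/2}\ge16\eta \]
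for large $t$, because $\eta=\Lambda^{-1+o(1)}$. As $g(J)\le M$, we have $g(J)\ge8\eta M$ with probability at least
$8\eta$. We repeat the rounding until this happens. The test is exact, so computing the vectors and $\gamma$ with
polynomial precision affects only the success probability, and that negligibly.
\end{proof}

\subsection{Summarizing the Algorithm}
\begin{enumerate}
\item Compute $\cA$ by Lemma~\ref{lem:pieces}, and build the trees $S_A$.
\item If $M=0$, or if Lemma~\ref{lem:sdp} gives a certificate, return $F_\emptyset$.
\item Otherwise return $F_J$, where $J$ is the independent set given by Lemma~\ref{lem:sdp}.
\end{enumerate}
The forest returned in 2 has at most $|\cA|+\alpha\varphi$ blocks, by Lemma~\ref{lem:upper} or
Lemma~\ref{lem:cert}. For the forest returned in 3, Lemma~\ref{lem:upper} and
$1-8\eta\le\bigl(\frac{1-2\eta}{1+2\eta}\bigr)^2$ give
\[ |F_J|-|\cA|\le\varphi+\frac{1+2\eta}{1-2\eta}(1-8\eta)\varphi
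   \le\Bigl(1+\frac{1-2\eta}{1+2\eta}\Bigr)\varphi=\alpha\varphi. \]
By Statement 1 of Lemma~\ref{lem:pieces}, this proves Theorem~\ref{th:below}.

\section{The Matching Hardness Result}\label{sec:hard}
\begin{lemma}\label{lem:vc}
Let $\rho\le2$ and $\delta>0$. A polynomial-time $\rho$-approximation algorithm for $t$ binary phylogenies, rooted or
unrooted, gives a polynomial-time $(\rho+\delta)$-approximation algorithm for vertex cover in graphs of maximum degree
$t-2$.
\end{lemma}
\begin{proof}
Let the graph have $\nu$ vertices and a smallest vertex cover of size $\beta\ge1$. By the constructive form of Vizing's
theorem, we can partition its edges into $t-1$ matchings. Put $s=\lceil4\nu/\delta\rceil$, and fix a rooted binary tree
$S$ with leaves $1,\ldots,s$. Each vertex $u$ gets the label set $X_u=\{(u,1),\ldots,(u,s)\}$ and a copy $S_u$ of $S$
on it.

The first tree joins all the $S_u$ by an arbitrary binary tree. Each matching gives one further tree. For each edge $uv$
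of the matching, take a copy of $S$ in which leaf $i$ is replaced by a pair of sibling leaves $(u,i)$ and $(v,i)$. For
each unmatched vertex $u$, take $S_u$. Join these subtrees by an arbitrary binary tree. In the unrooted case, suppress
all roots.

Given a vertex cover, make $X_u$ a block for each $u$ outside the cover, and make every other label a singleton. This is
an agreement forest, so $d\le s\beta+\nu$.

Conversely, let $F$ be an agreement forest. Using Lemma~\ref{lem:split}, split its blocks along the $\nu$ walls above the
subtrees $S_u$ in the first tree. There are now at most $|F|+\nu$ blocks, each inside one set $X_u$. For each $i$, the
vertices $u$ such that $(u,i)$ is a singleton form a vertex cover. Indeed, for an uncovered edge $uv$, the wall above the
siblings $(u,i)$ and $(v,i)$ would divide two blocks. If $|F|\le\rho d+1$, the smallest of these $s$ covers has size at
most $(|F|+\nu)/s\le\rho\beta+(3\nu+1)/s\le(\rho+\delta)\beta$.
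\end{proof}

Austrin, Khot and Safra \cite{AKS} proved that vertex cover in graphs of maximum degree $\Delta$ is Unique-Games-hard to
approximate within $2-(2+o_\Delta(1))\frac{\ln\ln\Delta}{\ln\Delta}$. Theorem~\ref{th:hard} follows from
Lemma~\ref{lem:vc} with $\Delta=t-2$ and $\delta=1/t$.

\end{document}
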